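# A Convexity Criterion for Solving Multiplayer Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ players who choose simultaneously from a common set of actions. Several judges rank the chosen actions, and each awards prizes according to the same schedule. We determine exactly for which schedules the symmetric Nash equilibria of such contests can be approximated efficiently, assuming that PPAD-hard problems are intractable. If a player's expected prize is a convex function of her quantile, an $\varepsilon$-equilibrium can be found in time polynomial in the input size and $\log(1/\varepsilon)$. This holds even for exponentially many actions, provided one can optimize linear functions over them. For every other schedule, the problem is PPAD-complete. In particular, the discrete Colonel Blotto game with equal budgets can be solved in polynomial time for any number of players and arbitrary common battlefield values.

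## 1 Introduction

How to divide a limited resource among simultaneous competitions is one of the oldest questions in game theory. In the *Colonel Blotto game*, which goes back to Borel (1921), each player distributes troops over battlefields, and each battlefield goes to whoever sends the most. Explicit equilibria are known for special cases (see, e.g., Roberson, 2006; Hart, 2008). The discrete two-player game with arbitrary battlefield values was eventually solved by a polynomial-time algorithm of Ahmadinejad et al. (2019).

That algorithm relies on the minimax theorem and on payoffs being bilinear. Both are lost when a third player enters. To our knowledge, no polynomial-time algorithm for approximating a Nash equilibrium of the discrete game was known for three or more players, even when all budgets are equal.

In this paper, we give such an algorithm for equal budgets and identify the property that makes it possible. We study *symmetric contests*, in which all players have the same actions and several judges compare their choices. Each judge pays $w_1$ to the best player, $w_2$ to the runner-up, and so on, breaking ties at random. In the Blotto game, the judges are the battlefields and only the winner is paid.

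### 1.1 Prizes, Quantiles, and Convexity

Suppose a player beats each opponent independently with probability $x$, and let $g(x)$ be her expected prize. The shape of this polynomial decides how hard the contest is to solve.

*Convex schedules.* If $g$ is convex, payoffs form a monotone operator, whatever the judges' rankings are. This leads to a polynomial-time algorithm. If $g$ is also not affine, all symmetric equilibria induce the same score distribution at every judge.

*All other schedules.* If $g''$ is negative anywhere, then judges can be arranged to reward players for choosing alike. We show that this suffices to encode a PPAD-hard problem. For example, contests with one winner per judge are easy for every $n$, whereas contests with two equally paid winners are hard for every $n\ge3$.

### 1.2 Applications Beyond Blotto Games

Immorlica et al. (2011) introduced two-player *duels*, in which algorithms compete to serve a random user. In their ranking duel, search engines order web pages, and the user picks the engine that lists her desired page earliest. Our result solves this game for any number of engines. Since we allow scores to be costly, it also covers simultaneous all-pay auctions with common values, discrete bids, and a common budget.

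We define contests in Section 2 and state the main result in Section 3. Section 4 illustrates the role of convexity for three players. Section 5 discusses earlier work and adds a result on evolutionary dynamics. The proofs are in the Appendix.

## 2 The Model

Write $[k]=\{1,\dots,k\}$. There are $n\ge2$ players, a finite set $A$ of actions, and $m$ judges. Judge $j$ has a weight $\lambda_j>0$ and a score function $s_j\colon A\to[K]$. Attaining score $\ell$ at judge $j$ costs $c_{j\ell}$. The *prize schedule* is a vector $w$ with $w_1\ge\dots\ge w_n$. All data are rational.

Each judge orders the players by decreasing score and breaks ties uniformly at random. The player in position $k$ receives $\lambda_jw_k$ from judge $j$. A player's payoff is her expected total prize minus her costs.

### 2.1 Symmetric Equilibria

For a lottery $p$ over $A$, let $u_a(p)$ be the payoff of action $a$ when all opponents independently use $p$. We call $p$ an *$\varepsilon$-equilibrium* if
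$$\max_{a\in A}u_a(p)\le\sum_{a\in A}p_au_a(p)+\varepsilon,$$
and an *equilibrium* if $\varepsilon=0$. These terms thus always refer to symmetric profiles. An equilibrium exists (Nash, 1951).

**Example 1 (Blotto).** In the discrete Colonel Blotto game with budget $B$, we have $A=\{a\in\mathbb Z_{\ge0}^m:\sum_ja_j=B\}$ and $s_j(a)=a_j+1$. There are no costs, $\lambda_j$ is the value of battlefield $j$, and $w=(1,0,\dots,0)$.

### 2.2 The Prize Polynomial

Define
$$g(x)=\sum_{i=0}^{n-1}w_{n-i}\binom{n-1}{i}x^i(1-x)^{n-1-i}.$$
Then $g(0)=w_n$, $g(1)=w_1$, and
$$g'(x)=(n-1)\sum_{i=0}^{n-2}(w_{n-i-1}-w_{n-i})\binom{n-2}{i}x^i(1-x)^{n-2-i}.\tag{1}$$
Hence $0\le g'\le(n-1)(w_1-w_n)$ on $[0,1]$. Convexity of $g$ always refers to this interval.

### 2.3 Marginals

Let $\chi(a)\in\{0,1\}^{m\times K}$ have entry 1 at $(j,\ell)$ exactly if $s_j(a)=\ell$. The *marginals* of a lottery $p$ are $x=\sum_ap_a\chi(a)$. They range over the polytope $X=\operatorname{conv}\chi(A)$.

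Ties can be broken by subtracting an independent uniform number in $[0,1]$ from every score. An opponent's perturbed score at judge $j$ then has a continuous distribution function $F_j^x$ on $[0,K]$, with slope $x_{j\ell}$ on $(\ell-1,\ell)$. A player with perturbed score $t$ beats each opponent independently with probability $F_j^x(t)$. Therefore,
$$u_a(p)=\langle u(x),\chi(a)\rangle,\qquad\text{where}\quad u_{j\ell}(x)=\lambda_j\int_{\ell-1}^{\ell}g(F_j^x(t))\,dt-c_{j\ell}.\tag{2}$$
Thus $p$ is an $\varepsilon$-equilibrium if and only if $\langle u(x),y-x\rangle\le\varepsilon$ for all $y\in X$.

We will often read (2) as follows. If a judge ranks mass $\alpha$ strictly below $a$ and mass $\beta$ weakly below $a$, we say that $a$ *occupies* $[\alpha,\beta]$. Its unweighted prize from this judge is the average of $g$ over that interval, or $g(\alpha)$ if $\alpha=\beta$.

An *optimization oracle* receives a rational vector $v$ and returns an action maximizing $\langle v,\chi(a)\rangle$, together with its scores. If $A$ is listed explicitly, such an oracle is trivial to implement.

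## 3 The Result

Informally, our result is the following.

> *Equilibria are easy to approximate if the prize polynomial is convex, and PPAD-hard to approximate otherwise.*

**Theorem 1.**

(i) *Given a contest with convex $g$, an optimization oracle, and a rational $\varepsilon\in(0,1)$, one can compute an $\varepsilon$-equilibrium supported on at most $mK+1$ actions. The running time and the number of oracle calls are polynomial in $n$, $m$, $K$, and the encoding lengths of $w$, $\lambda$, $c$, and $\varepsilon$. If $g$ is not affine, all equilibria have the same marginals.*

(ii) *Fix any $n$ and $w$ for which $g$ is not convex. Computing an $\varepsilon$-equilibrium of a contest with explicitly listed actions is PPAD-complete. Hardness holds even if there are no costs, the weights sum to 1, and $1/\varepsilon$ is an integer given in unary.*

For the first part, we express $\langle u(x)-u(y),x-y\rangle$ as an integral of $-g''$ against a nonnegative measure. Convexity therefore makes $-u$ monotone, and a cutting-plane method on $X$ finds an approximate equilibrium.

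For the second part, we use cyclically shifted rankings to control all equilibria. They force prescribed blocks of actions to receive almost equal probability. Further judges can then place any two blocks at a quantile where $g''<0$, which lets us simulate a polymatrix game.

**Corollary 1.** *An $\varepsilon$-Nash equilibrium of the discrete Colonel Blotto game with $n$ players, $B$ troops each, and $m$ battlefields with arbitrary positive common values can be computed in time polynomial in $n$, $B$, $m$, $\log(1/\varepsilon)$, and the encoding length of the values.*

*Proof.* Here $g(x)=x^{n-1}$ is convex and $K=B+1$. The oracle must maximize $\sum_jv_{j,a_j+1}$ subject to $\sum_ja_j=B$. Dynamic programming over the battlefields and the number of troops used does this with $O(mB^2)$ arithmetic operations. ∎

For the ranking duel, the oracle solves an assignment problem between pages and positions.

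**Corollary 2.** *For every fixed schedule with $w_1=w_2>w_n$, computing an $\varepsilon$-equilibrium of an explicitly given contest is PPAD-complete.*

*Proof.* By (1), $g'(1)=0$. If $g$ were convex, it would be nonincreasing, contradicting $g(1)>g(0)$. ∎

**Remark 1 (Convex prizes).** The second differences of $w$ are, up to a positive factor, the Bernstein coefficients of $g''$. So $g$ is convex whenever the gaps between prizes grow towards the top. The converse fails. The schedule $(2,1,1,0,0)$ has $g''(x)=12(1-2x)^2$ and is therefore tractable.

**Remark 2 (Symmetry).** Corollary 1 does not cover unequal budgets or player-specific values. Theorem 1(ii) concerns symmetric equilibria and makes no claim about finding asymmetric ones.

The next example shows that exact rational solutions need not exist.

**Example 2.** Four Blotto players have one troop each, and there are two battlefields with values $2/3$ and $1/3$. Suppose every opponent chooses the second battlefield with probability $y$. The advantage of choosing the first is
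$$\tfrac16(1+y+y^2)-\tfrac1{12}\bigl(1+(1-y)+(1-y)^2\bigr)=\tfrac1{12}(y^2+5y-1).$$
The unique symmetric equilibrium has $y=(\sqrt{29}-5)/2$.

## 4 The Case of Three Players

For $n=3$, the role of convexity can be seen directly. We have
$$g(x)=w_3+2(w_2-w_3)x+\kappa x^2,\qquad\kappa=w_1-2w_2+w_3.$$
By Theorem 1, the tractable schedules are those whose second prize is at most the average of the other two.

Take two actions $a$ and $b$ without costs. A judge of weight 1 who prefers $a$ gives it an advantage of
$$(w_2-w_3)+\tfrac\kappa3(1+p_b).$$
Add a judge of the same weight who prefers $b$. The constant terms cancel, leaving
$$u_a(p)-u_b(p)=\tfrac\kappa3(p_b-p_a).$$
If $\kappa>0$, the less popular action is better and the equilibrium is unique. If $\kappa<0$, the more popular action is better. In that case two opposed judges have turned a constant-sum contest into a coordination game.

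The hardness proof reproduces this effect within a short interval of quantiles. Its main difficulty is that the quantile of an action depends on the equilibrium, so we must ensure that every equilibrium uses the intended interval.

## 5 Discussion

### 5.1 Blotto Games and Stable Lotteries

Table 1 compares the results closest to ours.

| | Players | Setting | Result |
|---|---|---|---|
| Ahmadinejad et al. (2019) | 2 | discrete Blotto, any budgets | Nash equilibrium |
| Boix-Adserà et al. (2021) | any | restricted continuous Blotto and Boolean Blotto, equal budgets | Nash equilibrium |
| Beaglehole et al. (2023) | any | discrete Blotto | approximate coarse correlated equilibrium |
| Charikar et al. (2025b) | any | listed actions, one winner | stable lottery |
| Theorem 1(i) | any | oracle, convex $g$ | symmetric $\varepsilon$-Nash equilibrium |
| Theorem 1(ii) | fixed | listed actions, nonconvex $g$ | PPAD-completeness |

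*Table 1: Related models and results.*

**Ahmadinejad et al. (2019)** solve the two-player game by passing to marginals and using the equivalence of separation and optimization. We use the same representation. Their argument needs bilinear payoffs, whereas the map in (2) has degree up to $n-1$.

**Boix-Adserà et al. (2021)** construct equilibria of the continuous multiplayer game under conditions on the battlefield values. They also treat a Boolean variant, in which a player sends at most one troop to each battlefield. Corollary 1 concerns the discrete game and needs neither restriction.

**Beaglehole et al. (2023)** obtain fast algorithms from no-regret learning. For more than two players, their solution concept is coarse correlated equilibrium.

**Charikar et al. (2025b)** compute *stable $k$-lotteries* for an explicitly given election by exploiting the convexity of $x^k$. These lotteries are the equilibria of one-winner contests with $k+1$ players (see Cai et al., 2026). Charikar et al. (2025a) already use minimax arguments with convex functions of the quantile, and Shah (2026) allows a random number of draws. Cai and Zheng (2026) use a convex-concave formulation to obtain convergent learning dynamics.

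The idea that convexity helps is thus due to these works, which anticipate Theorem 1(i) for listed actions and strict rankings. We add the algorithm for implicitly given action sets with ties and costs, and the converse for every nonconvex schedule.

### 5.2 Evolutionary Game Theory

When $g$ is convex, Lemma 1 below shows that a contest is a *stable game* in the sense of Hofbauer and Sandholm (2009). Its equilibria can therefore also be approached by imitation. Consider the replicator equation with mutation rate $r\ge0$,
$$\dot y_a=y_a\Bigl(u_a(y)-\sum_by_bu_b(y)\Bigr)+r\Bigl(\frac1{|A|}-y_a\Bigr),\tag{3}$$
and let $D(p\mid y)=\sum_ap_a\log(p_a/y_a)$ denote relative entropy.

**Theorem 2.** *Let $g$ be convex and let $y(0)$ have full support. If $r>0$, then (3) has a unique rest point $p$. It is an $r$-equilibrium, and $D(p\mid y(t))\le e^{-rt/|A|}D(p\mid y(0))$. If $r=0$ and $g$ is not affine, then $y(t)$ converges to an equilibrium.*

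For $r>0$, we follow the entropy computation that Brandl and Brandt (2021) give for pairwise comparisons, with monotonicity in place of skew-symmetry. The last statement applies to Blotto games with at least three players. Laslier and Laslier (2017) found a related stabilizing effect of three-way comparisons in tournaments.

## APPENDIX: Proofs

Appendix A establishes monotonicity and derives uniqueness and Theorem 2. Appendix B gives the algorithm. Appendix C shows how cyclic rankings distribute probability evenly, and Appendix D uses this to prove hardness.

## A Monotonicity of Payoffs

**Lemma 1.** *If $g$ is convex, then $\langle u(x)-u(y),x-y\rangle\le0$ for all $x,y\in X$. If $g$ is also not affine, equality holds only for $x=y$.*

*Proof.* Fix a judge $j$. Let $E=F_j^x-F_j^y$ and $F_\theta=F_j^y+\theta E$ for $\theta\in[0,1]$. These functions are continuous and piecewise linear, $F_\theta$ is nondecreasing, and $E(0)=E(K)=0$. The costs cancel, so by (2), judge $j$ contributes $\lambda_j$ times
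$$\begin{aligned}
\int_0^K\bigl(g(F_1)-g(F_0)\bigr)E'\,dt&=\int_0^1\!\!\int_0^Kg'(F_\theta)\,EE'\,dt\,d\theta\\
&=-\frac12\int_0^1\!\!\int_0^Kg''(F_\theta)\,E^2F_\theta'\,dt\,d\theta.
\end{aligned}$$
The second equality is integration by parts. The last expression is nonpositive.

Suppose $x_{j\ell}\ne y_{j\ell}$. On $(\ell-1,\ell)$, the function $E$ has at most one zero, and $F_\theta'>0$ for $0<\theta<1$. If $g$ is not affine, $g''$ has finitely many zeros. The contribution of judge $j$ is then strictly negative. ∎

If $x$ and $y$ are the marginals of two equilibria, adding their equilibrium conditions gives $\langle u(x)-u(y),x-y\rangle\ge0$. Lemma 1 thus yields the uniqueness statement of Theorem 1(i).

*Proof of Theorem 2.* Write $U(q,p)=\sum_aq_au_a(p)$ and $d=|A|$. By Lemma 1,
$$Q(y,p):=U(y,p)-U(p,p)-U(y,y)+U(p,y)\ge0.$$
The components of the right-hand side of (3) sum to zero, and component $a$ is at least $-Cy_a$ for a constant $C$. Hence solutions remain lotteries and retain full support.

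Let $r>0$. A sufficiently small Euler step of (3) maps the simplex continuously to itself. By Brouwer's theorem, there is a rest point $p$. It has full support, since $y_a=0$ implies $\dot y_a>0$. Consequently,
$$u_a(p)-U(p,p)=r\Bigl(1-\frac1{dp_a}\Bigr)\le r,$$
so $p$ is an $r$-equilibrium. Using $Q\ge0$ and then this identity,
$$\begin{aligned}
\frac{d}{dt}D(p\mid y)&=U(y,y)-U(p,y)+r-\frac rd\sum_a\frac{p_a}{y_a}\\
&\le2r-\frac rd\sum_a\Bigl(\frac{y_a}{p_a}+\frac{p_a}{y_a}\Bigr)=-\frac rd\sum_a\frac{(p_a-y_a)^2}{p_ay_a}\le-\frac rdD(p\mid y).
\end{aligned}$$
The last step uses $p_a\le1$ and $\log s\le s-1$. This gives the decay bound. Applying it to a second rest point gives uniqueness.

Now let $r=0$, let $g$ be non-affine, and let $p$ be any equilibrium. Then $\frac d{dt}D(p\mid y)\le-Q(y,p)$. Since $D\ge0$, the trajectory has a limit point $q$ with $Q(q,p)=0$. By Lemma 1, $q$ has the same marginals as $p$ and is therefore an equilibrium. So $D(q\mid y(t))$ is nonincreasing as well. It tends to zero along a subsequence, and hence $y(t)\to q$. ∎

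## B The Algorithm

We use the following results of Grötschel et al. (1988, Theorem 3.2.1 and Sections 6.4–6.5).

**(G1)** For rational polytopes with a given bound on the encoding length of their vertices or defining inequalities, linear optimization and separation are polynomial-time equivalent. Given either oracle, one can find affinely independent vertices spanning the affine hull in polynomial time. One can also write a given rational point of the polytope as a convex combination of affinely independent vertices.

**(G2)** Given a dimension $e$, a radius $R$, and $\nu>0$, the central-cut ellipsoid method queries rational points $\xi_i\in\mathbb R^e$ and receives a nonzero rational vector $h_i$ for each. When it stops, the set
$$\{\xi:\|\xi\|_2\le R,\ \langle h_i,\xi-\xi_i\rangle\ge0\text{ for all }i\}$$
has volume less than $\nu$. The number and length of the queries are polynomial in $e$ and the encoding lengths of $R$ and $\nu$. The running time is polynomial in these and the length of the answers.

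Averaging the queries as below is the certificate method of Nemirovski et al. (2010).

*Proof of Theorem 1(i).* Put
$$H=1+2n(w_1-w_n)\sum_j\lambda_j+\sum_{j,\ell}|c_{j\ell}|,\qquad\delta=\frac{\varepsilon^2}{4H},\qquad\theta=\frac{\delta}{\delta+H}.$$
By (1) and (2), all $x,y\in X$ and $t\in[0,1]$ satisfy
$$|\langle u(y),x-y\rangle|\le H,\qquad|\langle u(y+t(x-y))-u(y),x-y\rangle|\le Ht.\tag{4}$$
For the second bound, note that each $F_j$ changes by at most $t$ and that $\sum_\ell|x_{j\ell}-y_{j\ell}|\le2$. Moreover, $u$ can be evaluated exactly at rational points in polynomial time.

*Step 1: Generating cuts.* Find affinely independent vertices $v_0,\dots,v_e$ spanning the affine hull of $X$. If $e=0$, every lottery is an equilibrium. Otherwise use the coordinates $\xi\mapsto v_0+\sum_k\xi_k(v_k-v_0)$. In these coordinates, $X$ contains the standard simplex and has volume at least $1/e!$. By Cramer's rule, it lies in the ball of radius $R=e\cdot e!$.

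Run (G2) with $\nu=\theta^e/e!$. Answer a query outside $X$ with a separating hyperplane. Answer a query $y\in X$ with the cut $\langle u(y),x-y\rangle\ge0$. If this functional vanishes on the affine hull, then $y$ is the vector of marginals of an equilibrium, and we proceed directly to the decomposition in Step 3. Otherwise, let $y_1,\dots,y_T$ be the queries in $X$. There is at least one, because the other cuts preserve all of $X$.

We claim that
$$\min_i\langle u(y_i),x-y_i\rangle\le\delta\qquad\text{for all }x\in X.\tag{5}$$
Suppose $x$ violates (5). By (4), every point of $(1-\theta)x+\theta X$ gives each of these cuts a value of at least $(1-\theta)\delta-\theta H=0$. This subset of $X$ survives all cuts and has volume at least $\nu$, a contradiction.

*Step 2: Averaging.* By (5) and the minimax theorem, there is a probability vector $\pi$ with
$$\sum_i\pi_i\langle u(y_i),x-y_i\rangle\le\delta\qquad\text{for all }x\in X.$$
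It suffices to impose these inequalities at the vertices of $X$, and the optimization oracle finds a violated one if there is any. So (G1) lets us compute such a $\pi$. Let $\bar y=\sum_i\pi_iy_i$. For all $x\in X$, Lemma 1 gives
$$\langle u(x),x-\bar y\rangle=\sum_i\pi_i\langle u(x),x-y_i\rangle\le\sum_i\pi_i\langle u(y_i),x-y_i\rangle\le\delta.$$
Given $z\in X$, apply this to $x=\bar y+t(z-\bar y)$ with $t=\varepsilon/(2H)$. Together with (4), we obtain
$$\langle u(\bar y),z-\bar y\rangle\le\delta/t+Ht=\varepsilon.$$

*Step 3: Recovering a lottery.* By (G1), decompose $\bar y$ into at most $mK+1$ vertices. For each vertex $v$, calling the oracle with objective $v$ returns an action $a$ with $\chi(a)=v$. The resulting lottery has marginals $\bar y$ and is an $\varepsilon$-equilibrium. ∎

## C Properties of Cyclic Rankings

From now on, fix $n$ and $w$ with nonconvex $g$. Then $w_1>w_n$, and (1) shows that $g'>0$ on $(0,1)$. The letters $c$ and $C$ denote positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $w$.

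Partition the actions into $L\ge2$ nonempty *classes*, indexed cyclically by $[L]$. There are $L$ *cyclic judges*, each of weight $1/L$. Judge $j$ ties all actions within a class and orders the classes, from worst to best, as
$$j+1\prec\dots\prec L\prec1\prec\dots\prec j.$$
Given a lottery, let $q_i$ be the mass of class $i$, and put $y_j=q_1+\dots+q_j$ and $y_0=0$. Let $U_i$ be the payoff that an action in class $i$ receives from the cyclic judges. For each judge, the occupied intervals tile $[0,1]$. Hence
$$\sum_iq_iU_i=\gamma:=\int_0^1g(x)\,dx.$$

We need the Erdős–Turán inequality (Kuipers and Niederreiter, 1974, Chapter 2, Theorem 2.5). Write $\{y\}$ for the fractional part of $y$, and let $\rho_k=\frac1L\sum_{j=1}^Le^{-2\pi\mathrm iky_j}$. For every integer $T\ge1$ and every interval $I=[s,t)\subseteq[0,1)$,
$$\Bigl|\tfrac1L\,\#\{j\in[L]:\{y_j\}\in I\}-(t-s)\Bigr|\le6\Bigl(\frac1T+\sum_{k=1}^T\frac{|\rho_k|}k\Bigr).\tag{6}$$

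**Lemma 2.** *If $U_i\le\gamma+1/L$ for all $i$, then $|y_j-j/L|\le CL^{-1/(2n)}$ for all $j$.*

*Proof.* We first show that no class is heavy. One of the terms in (1) has a positive coefficient. Integrating it over the middle third of $[x,x+h]\subseteq[0,1]$ gives
$$g(x+h)-g(x)\ge ch^{n-1}.$$
Let $q=q_i$ be the largest class mass. The terms of $\sum_kq_k(\gamma+1/L-U_k)=1/L$ are nonnegative, so
$$U_{i+1}-U_i\le\gamma+1/L-U_i\le1/(Lq).$$
Every judge $j\ne i$ puts class $i+1$ directly above class $i$. If class $i$ occupies $[x,x+q]$, the unweighted advantage of class $i+1$ is at least
$$\tfrac12\bigl(g(x+q)-g(x+q/2)\bigr)\ge cq^{n-1}.$$
At judge $i$, the advantage is at least $-(w_1-w_n)$. Thus $cq^{n-1}-C/L\le1/(Lq)$, which gives $q\le CL^{-1/n}$.

Next, define
$$f(x)=\frac1L\sum_{j=1}^Lg(\{x-y_j\}).$$
Suppose $q_i>0$. As $x$ runs through $(y_{i-1},y_i)$, the point $\{x-y_j\}$ runs through the interval that class $i$ occupies at judge $j$. So on this interval, $f$ is $C$-Lipschitz and has average $U_i$. It follows that $f\le\gamma+CL^{-1/n}$ almost everywhere. Since $\int_0^1f=\gamma$, we get
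$$\int_0^1|f-\gamma|\le CL^{-1/n}.\tag{7}$$

For $k\ge1$, the $k$th Fourier coefficient of $f$ is $\hat g(k)\rho_k$, where $\hat g(k)=\int_0^1g(x)e^{-2\pi\mathrm ikx}dx$. Integration by parts gives
$$\operatorname{Re}\bigl(2\pi\mathrm ik\,\hat g(k)\bigr)=-\int_0^1g'(x)(1-\cos2\pi kx)\,dx.$$
The integral is positive for every $k$ and tends to $w_1-w_n>0$. Hence $|\hat g(k)|\ge c/k$, and (7) implies $|\rho_k|\le CkL^{-1/n}$. For $T=\lceil L^{1/(2n)}\rceil$, the right-hand side of (6) is therefore at most $\eta:=CL^{-1/(2n)}$.

Finally, apply (6) to intervals starting at 0. Letting their length tend to zero shows that at most $\eta L$ of the $y_j$ equal 1. For every $t\in[0,1]$, it follows that at most $(t+\eta)L$ of the $y_j$ are at most $t$, and at least $(t-2\eta)L$ are less than $t$. Taking $t=y_j$ yields $|y_j-j/L|\le2\eta$. ∎

## D The Reduction

Rubinstein (2018) proved that there is a constant $\varepsilon_0>0$ for which the following problem is PPAD-hard: find an $\varepsilon_0$-approximate Nash equilibrium of a polymatrix game with two actions per agent, maximum degree three, and payoffs in $[0,1]$.

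Call the two actions $+1$ and $-1$, and describe agent $i$'s mixed strategy by its mean $\sigma_i\in[-1,1]$. The advantage of $+1$ over $-1$ has the form
$$\varphi_i(\sigma)=b_i+\sum_{k\ne i}M_{ik}\sigma_k.$$
The coefficients are bounded by an absolute constant, and each row and column of $M$ has at most three nonzero entries. Agent $i$'s regret is $\frac12(|\varphi_i|-\sigma_i\varphi_i)$. So the task is to find $\sigma$ with
$$|\varphi_i(\sigma)|-\sigma_i\varphi_i(\sigma)\le2\varepsilon_0\qquad\text{for all }i.\tag{8}$$

We represent agents by blocks of actions with nearly equal mass, following Daskalakis et al. (2009). We combine zero-sum and coordination interactions, as do Cai and Daskalakis (2011).

### D.1 Three Gadgets

Fix a rational $z\in(0,1)$ with $g''(z)<0$. Put $\alpha=g'(z)>0$ and $\beta=-g''(z)>0$. Let $N$ be a positive integer such that $zN$ is an integer, and put $\mu=1/N$. Choose a multiple $L=O(N^{8n})$ of $N$ for which the bound in Lemma 2 is at most $\mu^4$.

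The action set is $A=[L]\times\{+1,-1\}$, where the first coordinate is the class and the second is the *sign*. Group the classes into $N$ *blocks* of $L/N$ consecutive classes. Write $i^s$ for the set of actions in block $i$ with sign $s$.

Call a lottery $p$ *balanced* if every block mass $P_i$ satisfies $|P_i-\mu|\le2\mu^4$. In that case $P_i\ge\mu/2$, and we define $\sigma_i$ by $p(i^s)=P_i(1+s\sigma_i)/2$.

A *gadget judge* involves one or two blocks and orders their sets $i^s$ as specified below, with ties within each set. Of the other blocks, $zN-1$ are tied at the bottom and the rest are tied at the top. For a collection of gadget judges, the *field* at block $i$ is the payoff they give to an action in $i^{+1}$ minus the payoff they give to an action in $i^{-1}$. A judge contributes zero to the field of every block she does not involve.

**Lemma 3.** *Let $i\ne k$ be blocks and $s\in\{+1,-1\}$. Each of the following is the field of at most two gadget judges of total weight $O(N^2)$, up to an error $O(\mu)$ that is uniform over balanced lotteries:*

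(a) *$s$ at block $i$;*

(b) *$s\sigma_k$ at block $i$, and $-s\sigma_i$ at block $k$;*

(c) *$\sigma_i+s\sigma_k$ at block $i$, and $s\sigma_i+\sigma_k$ at block $k$.*

*Proof.* Rescaling every block to mass exactly $\mu$ preserves $\sigma$ and changes the lottery by at most $2\mu^3$ in $L^1$-norm. This changes unweighted prizes by $O(\mu^3)$ and weighted prizes by $O(\mu)$. We may therefore assume $P_i=\mu$ for all $i$.

The involved blocks then occupy subintervals of $[z-\mu,z+\mu]$. The average of $g$ over such an interval with midpoint $z+t$ is $g(z)+\alpha t+O(\mu^2)$.

(a) Use the order $i^{-s}\prec i^s$. The two midpoints differ by $\mu/2$, so the weight $2/(\alpha\mu)$ works.

(b) For signs $e$ and $f$, consider the order
$$i^{-e}\prec k^{-f}\prec i^e\prec k^f.$$
The midpoints of the two sets in block $i$ differ by $\mu/2+p(k^{-f})$. Those in block $k$ differ by $\mu/2+p(i^e)$. Up to $O(\mu^2)$, the unweighted fields at $i$ and $k$ are thus
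$$e\alpha\mu\,(1-f\sigma_k/2)\qquad\text{and}\qquad f\alpha\mu\,(1+e\sigma_i/2).$$
Adding the judges with $(e,f)=(1,-s)$ and $(e,f)=(-1,s)$ gives $\alpha\mu s\sigma_k$ and $-\alpha\mu s\sigma_i$. Give both judges weight $1/(\alpha\mu)$.

(c) Let $S=i^{+1}\cup k^s$ and $S'=i^{-1}\cup k^{-s}$, with masses $T$ and $T'$. Then $T+T'=2\mu$ and $T-T'=\mu(\sigma_i+s\sigma_k)$. Use two judges who tie all of $S$ and tie all of $S'$. One ranks $S$ above $S'$, and the other ranks $S'$ above $S$.

The two intervals occupied by $S$ are reflections of each other about $z$. The sum of its two unweighted prizes is therefore the average over $t\in[\mu-T,\mu]$ of
$$g(z+t)+g(z-t)=2g(z)-\beta t^2+O(\mu^3).$$
The average of $t^2$ is $\mu^2-\mu T+T^2/3$. Hence, up to $O(\mu^3)$, the advantage of $S$ over $S'$ is
$$\beta(T-T')\Bigl(\mu-\frac{T+T'}3\Bigr)=\frac{\beta\mu^2}3(\sigma_i+s\sigma_k).$$
This is the field at $i$, and $s$ times it is the field at $k$. Give both judges weight $3/(\beta\mu^2)$. ∎

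Multiplying the weights of a gadget by a nonnegative *strength* multiplies its fields and errors by the same number. Gadgets of strength zero are omitted.

### D.2 Simulating a Polymatrix Game

*Proof of Theorem 1(ii).* Consider a polymatrix game as above with $d$ agents, and put
$$\kappa_i=\frac12\sum_k\bigl(|M_{ik}|+|M_{ki}|\bigr).$$
These numbers are bounded by an absolute constant. Fix a constant positive integer $R$ with $6\kappa_i/R\le\varepsilon_0$ for all $i$.

Assign one block to each agent $i$ and one auxiliary block to each pair $(i,\ell)$ with $\ell\in[R]$. Choose $N=O(d)$ with $zN$ integral, $N\ge d(R+1)$, and $N$ larger than a constant determined below. Any remaining blocks are involved in no gadget.

*The judges.* For each agent $i$, use gadget (a) to contribute $b_i$ to its field. For each $M_{ik}\ne0$, use gadgets (b) and (c) with $s=\operatorname{sgn}M_{ik}$ and strength $|M_{ik}|/2$. Ignoring errors, together they contribute $M_{ik}\sigma_k+|M_{ik}|\sigma_i/2$ at $i$ and $|M_{ik}|\sigma_k/2$ at $k$. The field at $i$ is then $\varphi_i(\sigma)+\kappa_i\sigma_i$.

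The auxiliary blocks remove the unwanted term $\kappa_i\sigma_i$. Let $\theta_\ell=-1+(2\ell-1)/R$. Using gadgets (a) and (b), add $\frac{\kappa_i}R(\sigma_i-\theta_\ell)$ at block $(i,\ell)$ and $-\frac{\kappa_i}R\sigma_{i\ell}$ at block $i$. The intended fields are now
$$\psi_i=\varphi_i(\sigma)+\kappa_i\Bigl(\sigma_i-\frac1R\sum_{\ell=1}^R\sigma_{i\ell}\Bigr),\qquad\psi_{i\ell}=\frac{\kappa_i}R(\sigma_i-\theta_\ell).$$
The total strength of the gadgets at any block is $O(1)$. By Lemma 3, the actual field $\Psi_h$ at each of these blocks $h$ satisfies $|\Psi_h-\psi_h|\le C\mu$ for balanced lotteries.

Let $W$ be one plus the total weight of all gadget judges. Multiply their weights by
$$\zeta=\frac1{2LW(w_1-w_n)},$$
and add the $L$ cyclic judges. There are no costs. Put $\varepsilon=\min\{1/(2L),\zeta\mu^2\}$. The contest can be constructed in polynomial time, and $1/\varepsilon$ is polynomial in $d$.

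*Every $\varepsilon$-equilibrium is balanced.* Let $p$ be an $\varepsilon$-equilibrium. The payoffs that any two actions receive from the gadget judges differ by at most $\zeta W(w_1-w_n)=1/(2L)$. Hence every class satisfies
$$U_i\le\gamma+\varepsilon+\frac1{2L}\le\gamma+\frac1L.$$
By Lemma 2 and the choice of $L$, the lottery $p$ is balanced.

*Every block nearly best responds.* A deviating player can move all probability in block $h$ to the better sign without changing any class mass. This leaves her payoff from the cyclic judges unchanged. Her gain is
$$\tfrac12\zeta P_h\bigl(|\Psi_h|-\sigma_h\Psi_h\bigr)\le\varepsilon.$$
Since $P_h\ge\mu/2$, we have $|\Psi_h|-\sigma_h\Psi_h\le4\mu$. Therefore,
$$|\psi_h|-\sigma_h\psi_h\le\tau:=C\mu\tag{9}$$
for every agent block and every auxiliary block $h$.

*The unwanted terms cancel.* Fix an agent $i$. Let $e_\ell=1$ if $\sigma_i>\theta_\ell$ and $e_\ell=-1$ otherwise. The thresholds are the midpoints of $R$ equal subintervals of $[-1,1]$, so
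$$\Bigl|\sigma_i-\frac1R\sum_\ell e_\ell\Bigr|\le\frac1R.$$
For block $(i,\ell)$, inequality (9) reads
$$\frac{\kappa_i}R\,|\sigma_i-\theta_\ell|\,|\sigma_{i\ell}-e_\ell|\le\tau.$$
For all but at most one $\ell$, we have $|\sigma_i-\theta_\ell|\ge1/R$, and thus $\frac{\kappa_i}R|\sigma_{i\ell}-e_\ell|\le R\tau$. For the exceptional $\ell$, this quantity is at most $2\kappa_i/R$. Summing gives
$$|\psi_i-\varphi_i(\sigma)|\le3\kappa_i/R+R^2\tau.$$
Applying (9) to block $i$, we conclude that
$$|\varphi_i(\sigma)|-\sigma_i\varphi_i(\sigma)\le6\kappa_i/R+(1+2R^2)\tau.$$
This is at most $2\varepsilon_0$ once $N$ exceeds a suitable constant. So $\sigma$, which is computable from $p$ in polynomial time, solves (8).

The total weight of the judges is bounded by a constant. Dividing all weights and $\varepsilon$ by that total, and rounding $1/\varepsilon$ up, gives hardness in the stated form.

*Membership.* For an explicitly given contest, let $\Phi(p)$ be the Euclidean projection of $p+v$ onto the simplex, where $v=(u_a(p))_{a\in A}$. This map is computable in polynomial time and has a Lipschitz constant of polynomial encoding length. Finding $p$ with $\|\Phi(p)-p\|_2\le\delta$ for such a map is in PPAD (Etessami and Yannakakis, 2010). The projection inequality gives $\langle v,q-p\rangle\le\delta(\sqrt2+\|v\|_2)$ for every lottery $q$. A suitable $\delta$ of polynomial encoding length thus yields an $\varepsilon$-equilibrium. ∎
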